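# Many Different Additivities and Cofinalities of Analytic P-Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which tall analytic P-ideals the additivity and the cofinality provably equal those of the null ideal. The criterion is a finite Ramsey property of the submeasure, and there are ideals on both sides of it, even among the $F_\sigma$ ideals. This answers a question of Hernández-Hernández and Hrušák. Using a countable support product of creature forcings, we also show that, consistently, the continuum is arbitrarily large and every cardinal of uncountable cofinality up to the continuum is the cofinality of a tall analytic P-ideal. A ccc iteration gives the corresponding result for additivities.

## 1. Introduction

Analytic P-ideals are coded by reals, so their additivities and cofinalities form two parametrised families of cardinal characteristics. We investigate how much these cardinals depend on the parameter. We begin with the definitions.

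**Notation 1.1.**

1. A *submeasure* is a monotone, subadditive function $\varphi\colon\mathcal P(\omega)\to[0,\infty]$ which vanishes at $\varnothing$, is finite on finite sets and satisfies $\varphi(X)=\sup_n\varphi(X\cap n)$. It is determined by its values on finite sets, so it can be reinterpreted in forcing extensions.
2. $\mathrm{Exh}(\varphi):=\{X\subseteq\omega\mid\lim_n\varphi(X\smallsetminus n)=0\}$. By Solecki [Sol99], these are exactly the analytic P-ideals containing the finite sets.
3. An ideal is *tall* if it is proper and every infinite set has an infinite subset in it. For $\mathrm{Exh}(\varphi)$, this means that $\varphi(\{n\})\to0$ and $\inf_n\varphi(\omega\smallsetminus n)>0$.

**Definition 1.2.** For a tall P-ideal $\mathcal I$, let $\mathrm{add}^*(\mathcal I)$ be the least size of an unbounded subset of $(\mathcal I,\subseteq^*)$, and let $\mathrm{cof}^*(\mathcal I)$ be the least size of a cofinal subset.

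This order is $\sigma$-directed and has no largest element. Hence $\mathrm{add}^*(\mathcal I)$ is regular and uncountable, and $\mathrm{cof}^*(\mathcal I)$ has uncountable cofinality.

For tall analytic P-ideals, work of Todorčević [Tod96] gives
$$\mathrm{add}(\mathcal N)\le\mathrm{add}^*(\mathcal I)\le\mathfrak b\qquad\text{and}\qquad\mathfrak d\le\mathrm{cof}^*(\mathcal I)\le\mathrm{cof}(\mathcal N),$$
where $\mathcal N$ is the Lebesgue null ideal. Fremlin [Fre91] proved that the density zero ideal attains the two outer bounds. Hernández-Hernández and Hrušák [HH07] obtained the same conclusion for all tall summable and tall density ideals, and left the general case open (see also [Hru11]).

**Question A.** *Do $\mathrm{add}^*(\mathcal I)=\mathrm{add}(\mathcal N)$ and $\mathrm{cof}^*(\mathcal I)=\mathrm{cof}(\mathcal N)$ hold for every tall analytic P-ideal?*

Louveau and Veličković [LV99] constructed many Tukey-incomparable analytic P-ideals, but this does not separate their cardinals. The density zero ideal and the summable ideal, for instance, have different Tukey types and the same cardinals. Outside the class of P-ideals, Hrušák, Rojas-Rebolledo and Zapletal [HRZ14] forced uncountably many different cofinalities of fragmented $F_\sigma$ ideals.

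**Question B.** *If the answer to Question A is negative, for which ideals do the equalities hold, and how many values are possible?*

The dividing line is the following property.

**Definition 1.3.** We write $N\to(m)^\varphi_{\delta,\varepsilon}$ if, for all finite sets $E_i$ $(i<N)$ with $\varphi(E_i)\le\delta$, there is a $Y\subseteq N$ of size $m$ with $\varphi(\bigcup_{i\in Y}E_i)\le\varepsilon$. We call $\varphi$ *flexible* if
$$\forall\varepsilon>0\ \exists\delta>0\ \forall m\ \exists N\colon\ N\to(m)^\varphi_{\delta,\varepsilon}.$$

Flexibility is absolute, since it is arithmetical in the values of $\varphi$ on finite sets. It resembles the notion of a density-like submeasure [ST11], but the density zero ideal is density-like and, by the next theorem, not flexible.

**Main Theorem.** *Let $\mathcal I=\mathrm{Exh}(\varphi)$ be tall.*

**(A)** *If $\varphi$ is not flexible, then $\mathrm{add}^*(\mathcal I)=\mathrm{add}(\mathcal N)$ and $\mathrm{cof}^*(\mathcal I)=\mathrm{cof}(\mathcal N)$.*

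**(B)** *Let $\varphi$ be flexible and $\lambda>\aleph_1$.*

1. *If CH holds and $\lambda^{\aleph_0}=\lambda$, then a proper, $\omega^\omega$-bounding, $\aleph_2$-cc poset forces $\mathrm{cof}^*(\mathcal I)=\aleph_1<\mathrm{cof}(\mathcal N)=\mathfrak c=\lambda$.*
2. *If $\lambda^{<\lambda}=\lambda$, then a ccc poset forces $\mathrm{add}(\mathcal N)=\aleph_1<\mathrm{add}^*(\mathcal I)=\mathfrak c=\lambda$.*

*Moreover, there are tall flexible ideals, including $F_\sigma$ ones, and the following hold.*

**(C)** *Assume GCH and $\mathrm{cf}(\lambda)>\omega$. A cofinality-preserving poset forces that $\mathfrak c=\lambda$ and that the cofinalities of tall analytic P-ideals are exactly the cardinals $\le\lambda$ of uncountable cofinality.*

**(D)** *Assume $\lambda=\lambda^{<\lambda}>\aleph_0$. A ccc poset forces that $\mathfrak c=\lambda$ and that the additivities of tall analytic P-ideals are exactly the regular uncountable cardinals $\le\lambda$.*

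So each equality in Question A holds in all forcing extensions if and only if $\varphi$ is not flexible. The sets of values in (C) and (D) are as large as possible. Taking $\lambda=\aleph_\lambda$ in (C) gives continuum many different cofinalities.

The proofs use the localisation cardinals.

**Definition 1.5.** For $c\in(\omega+1)^\omega$ and $h\in\omega^\omega$, an *$h$-slalom* is a sequence $S$ with $S(n)\subseteq c(n)$ and $|S(n)|\le h(n)$. It *localises* $x\in\prod c$, written $x\in^*S$, if $x(n)\in S(n)$ for almost all $n$. Let $\mathfrak v^\forall_{c,h}$ be the least size of a subset of $\prod c$ which no single $h$-slalom localises. Let $\mathfrak c^\forall_{c,h}$ be the least number of $h$-slaloms needed to localise all of $\prod c$.

By Bartoszyński's theorem [BJ95, section 2.3], $\mathfrak v^\forall_{\omega,h}=\mathrm{add}(\mathcal N)$ and $\mathfrak c^\forall_{\omega,h}=\mathrm{cof}(\mathcal N)$ whenever $h$ tends to infinity.

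Our strategy is the one which Klausner and Mejía [KM22], building on Goldstern and Shelah [GS93], used for Yorioka ideals. The cardinal in question is bounded below by a slalom number. That number is increased by a countable support product of Silver-like lim sup creature forcings, and bigness of the creatures prevents the other cardinals from growing.

For a general flexible ideal we have no slalom number to serve as an upper bound. We therefore make the creatures big with respect to the submeasure itself and construct a small cofinal family directly. The idea of choosing parameters generically, in order to get more than $\aleph_1$ values, is due to Kellner [Kel08]; see also [CKM24]. The ccc argument is in the tradition of the linkedness methods of [KO14, BM14].

Section 2 proves (A). Section 3 introduces the sequences from which our norms are built, and gives the examples. The creature forcing is defined in section 4 and applied in section 5. Section 6 treats the additivities, and section 7 lists some questions.

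## 2. The Inflexible Case

**Observation 2.1.**

1. If the sets $B_j$ are finite and $\sum_j\varphi(B_j)<\infty$, then $\bigcup_jB_j\in\mathrm{Exh}(\varphi)$.
2. If $N\to(m)^\varphi_{\delta,\varepsilon}$, then the same statement holds for infinite sets $E_i$. Indeed, apply it to the sets $E_i\cap n$; a single $Y$ works for infinitely many $n$.

In this section $\mathcal I=\mathrm{Exh}(\varphi)$ is tall. We recall the short proof of the known bounds.

**Lemma 2.2** (Todorčević). $\mathrm{add}(\mathcal N)\le\mathrm{add}^*(\mathcal I)$ *and* $\mathrm{cof}^*(\mathcal I)\le\mathrm{cof}(\mathcal N)$.

*Proof.* For $X\in\mathcal I$, choose $k_0<k_1<\cdots$ with $\varphi(X\smallsetminus k_j)\le4^{-j}$, and let $x_X(j):=X\cap[k_j,k_{j+1})$. For a slalom $S$ of finite sets with $|S(j)|\le2^j$, let
$$B_S:=\bigcup_j\bigcup\{E\in S(j)\mid\varphi(E)\le4^{-j}\}.$$
Then $B_S\in\mathcal I$, and $x_X\in^*S$ implies $X\subseteq^*B_S$. Now apply Bartoszyński's theorem. □

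*Proof of Main Theorem (A).* As $\varphi$ is not flexible, there are $\varepsilon>0$ and numbers $m_j\ge1$ such that $N\to(m_j)^\varphi_{\delta_j,2\varepsilon}$ fails for every $N$, where $\delta_j:=\min\{\varepsilon,2^{-j}\}$.

**Claim.** *For all $j,k,N$ there are finite sets $E_i\subseteq\omega\smallsetminus k$ $(i<N)$ with $\varphi(E_i)\le2^{-j}$ such that the union of any $m_j$ of them has submeasure $>\varepsilon$.*

To see this, take $N2^k$ sets witnessing the failure of the arrow. Some $N$ of them have the same intersection with $k$. This intersection has submeasure at most $\varepsilon$, and we remove it.

We first compare $\mathcal I$ with $\omega^\omega$. By the claim with $N=m_j$, there are finite sets $D_{j,k}\subseteq\omega\smallsetminus(j+k)$ with $\varepsilon/m_j<\varphi(D_{j,k})\le2^{-j}$. For $x\in\omega^\omega$, the set $\bigcup_jD_{j,x(j)}$ belongs to $\mathcal I$. If it is almost contained in $B\in\mathcal I$, then for almost all $j$ we have
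$$x(j)<\min\{k\mid\varphi(B\smallsetminus k)\le\varepsilon/m_j\}.$$
Hence $\mathrm{add}^*(\mathcal I)\le\mathfrak b$ and $\mathfrak d\le\mathrm{cof}^*(\mathcal I)$.

Next let $h(j):=m_j+j$, and let $c\in\omega^\omega$ satisfy $c>h$. For each $j$, take sets $E^j_i$ $(i<c(j))$ from the claim with $k=j$. For $x\in\prod c$ and $B\in\mathcal I$, put
$$X_x:=\bigcup_jE^j_{x(j)}\in\mathcal I,\qquad S_B(j):=\{i<c(j)\mid E^j_i\subseteq B\}.$$
As soon as $\varphi(B\smallsetminus j)\le\varepsilon$, we have $|S_B(j)|<m_j$. So $S_B$ is an $h$-slalom after finitely many changes. Moreover, $X_x\subseteq^*B$ implies $x\in^*S_B$. Thus $\mathrm{add}^*(\mathcal I)\le\mathfrak v^\forall_{c,h}$ and $\mathfrak c^\forall_{c,h}\le\mathrm{cof}^*(\mathcal I)$.

The function $h$ does not depend on $c$. Any family of fewer than $\mathrm{add}^*(\mathcal I)$ functions is eventually bounded by a single $c$, and hence localised by a single $h$-slalom. So $\mathrm{add}^*(\mathcal I)\le\mathrm{add}(\mathcal N)$. Dually,
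$$\mathrm{cof}(\mathcal N)=\mathfrak c^\forall_{\omega,h}\le\mathfrak d\cdot\sup_c\mathfrak c^\forall_{c,h}\le\mathrm{cof}^*(\mathcal I).$$
Lemma 2.2 gives the reverse inequalities. □

## 3. Ladders and a Perfect Set of Ideals

**Definition 3.1.** A *ladder of height $n$* is a non-decreasing sequence $\ell=\langle\ell(0),\dots,\ell(n)\rangle$ of integers $\ge2$. It is *$(\delta,\varepsilon)$-steep for $\varphi$* if $\ell(j+1)\to(\ell(j))^\varphi_{\delta,\varepsilon}$ for all $j<n$.

A *ladder sequence* is a sequence $L=\langle\ell_n\mid n<\omega\rangle$ in which $\ell_n$ is a ladder of height $n$. It is *steep for $\varphi$* if for every $\varepsilon>0$ there is a $\delta>0$ such that almost all $\ell_n$ are $(\delta,\varepsilon)$-steep for $\varphi$.

We write $\mathfrak v(L):=\mathfrak v^\forall_{c,h}$ and $\mathfrak c(L):=\mathfrak c^\forall_{c,h}$, where $c(n):=\ell_n(n)$ and $h(n):=\ell_n(0)-1$.

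**Lemma 3.2.** *Every flexible $\varphi$ has a steep ladder sequence $L$ such that $\mathrm{add}(\mathcal N)\le\mathfrak v(L)$ and $\mathfrak c(L)\le\mathrm{cof}(\mathcal N)$ hold in all forcing extensions.*

*Proof.* Let $\delta_i$ witness flexibility for $\varepsilon=2^{-i}$. Put $\ell_n(0):=n+2$, and choose $\ell_n(j+1)\ge\ell_n(j)$ so large that $\ell_n(j+1)\to(\ell_n(j))^\varphi_{\delta_i,2^{-i}}$ for all $i\le n$. The inequalities hold because $h(n)=n+1$ tends to infinity. □

We now build a perfect set of ideals from logarithmic submeasures like those in [LV99]. Logarithms are to base $2$.

**Definition 3.3.** Order $2^{<\omega}$ first by length and then lexicographically, and call this order $\lhd$. By recursion along $\lhd$, define
$$u_s:=\sum_{t\lhd s}\ell_t(|t|),\qquad g_s:=2^{(|s|+1)(u_s+1)},\qquad\ell_s(j):=g_s^{\,2^j}\quad(j\le|s|).$$
The intervals $J_s:=[u_s,u_s+\ell_s(|s|))$ partition $\omega$. For $r\in2^\omega$, let
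$$\psi_s(X):=\frac{\log(1+|X\cap J_s|)}{\log g_s},\qquad\varphi_r(X):=\sup_n\psi_{r\restriction n}(X).$$
Finally, put $\mathcal I_r:=\mathrm{Exh}(\varphi_r)$ and $L_r:=\langle\ell_{r\restriction n}\mid n<\omega\rangle$.

Note that $X\in\mathcal I_r$ if and only if $\psi_{r\restriction n}(X)\to0$.

**Lemma 3.4.** *For every $r\in2^\omega$:*

1. *$\mathcal I_r$ is tall and $\varphi_r$ is flexible.*
2. *If $|s|\ge2/\varepsilon$ and $s\not\subseteq r$, then $\ell_s$ is $(\varepsilon/2,\varepsilon)$-steep for $\varphi_r$.*
3. *$\mathrm{add}^*(\mathcal I_r)\le\mathfrak v(L_r)$ and $\mathfrak c(L_r)\le\mathrm{cof}^*(\mathcal I_r)$.*

*Proof.* For any sets $E_i$ we have
$$\psi_t\Big(\bigcup_{i<m}E_i\Big)\le\max_{i<m}\psi_t(E_i)+\frac{\log m}{\log g_t}.\tag{$*$}$$

(1) Tallness follows from $g_{r\restriction n}\to\infty$ and $\psi_s(J_s)\ge1$. Given $\varepsilon$ and $m$, the last term in $(*)$ exceeds $\varepsilon/2$ for only finitely many $t$. Among sufficiently many sets of submeasure $\le\varepsilon/2$, some $m$ agree on those finitely many intervals $J_t$. Their union has submeasure $\le\varepsilon$.

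(2) Let $j<|s|$ and $m:=\ell_s(j)$, so that $\ell_s(j+1)=m^2$. Consider $m^2$ sets of submeasure $\le\varepsilon/2$. Since $2^{u_s}\le m$, some $m$ of them agree on all $J_t$ with $t\lhd s$. For $s\lhd t$ we have $\log m\le u_t$, so the last term in $(*)$ is at most $1/(|t|+1)\le\varepsilon/2$. The interval $J_s$ does not contribute to $\varphi_r$.

(3) Identify $\ell_s(|s|)$ with $J_s$. The range of any $x\in\prod_nJ_{r\restriction n}$ belongs to $\mathcal I_r$. If $B\in\mathcal I_r$, then $|B\cap J_{r\restriction n}|<\ell_{r\restriction n}(0)$ for almost all $n$. So, after finitely many changes, $\langle B\cap J_{r\restriction n}\mid n<\omega\rangle$ is a slalom. It localises every $x$ whose range is almost contained in $B$. □

**Example 3.5.** There is a tall flexible $F_\sigma$ ideal. Ideals derived from Tsirelson's space were studied by Farah [Far99]; we use the dual of the modified Tsirelson space $T$.

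The space $T$ is reflexive and has a normalised $1$-unconditional basis $\langle e_i\mid i<\omega\rangle$ such that
$$\sum_{j<m}\|E_jx\|\le2\|x\|$$
whenever $E_0,\dots,E_{m-1}$ are disjoint finite subsets of $\omega\smallsetminus m$. Here $Ex$ is the restriction of $x$ to $E$. See [CS89] for these facts.

By reflexivity, the dual basis $\langle e_i^*\mid i<\omega\rangle$ is boundedly complete. In particular, the partial sums of every tail of $\sum e_i^*$ are unbounded. So there are positive weights $w_i\to0$ such that the submeasure
$$\varphi(X):=\sup_n\Big\|\sum_{i\in X\cap n}w_ie_i^*\Big\|$$
satisfies $\varphi(\omega)=\infty$. By bounded completeness, $\mathrm{Exh}(\varphi)=\{X\mid\varphi(X)<\infty\}$. This is a tall $F_\sigma$ ideal.

Among $m2^m$ finite sets of submeasure $\le\varepsilon/3$, some $m$ have the same intersection with $m$. Shrink their remaining parts to disjoint sets with the same union. By duality, the inequality above shows that this union has submeasure $\le2\varepsilon/3$. Hence $m2^m\to(m)^\varphi_{\varepsilon/3,\varepsilon}$, and $\varphi$ is flexible.

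## 4. Creatures, Cell by Cell

In this section and the next, assume CH. Fix a set $K$ of infinite cardinals $\kappa$ satisfying $\kappa^{\aleph_0}=\kappa$, with largest element $\lambda$. Also fix arbitrary ladders $\ell_s$ of height $|s|$, for $s\in2^{<\omega}$, and write $L_r:=\langle\ell_{r\restriction n}\mid n<\omega\rangle$.

For each $\kappa\in K$, the forcing will add a parameter $r_\kappa\in2^\omega$ and $\kappa$ many reals which escape slaloms for $L_{r_\kappa}$.

**Notation 4.1.** There are two kinds of *cells*.

1. A *parameter cell* is a pair $(\kappa,k)$ with $\kappa\in K$ and $k<\omega$. Its *alphabet* is $2$ and its *level* is $k$.
2. A *creature cell* is a triple $(\kappa,\xi,s)$ with $\xi<\kappa\in K$ and $s\in2^{<\omega}$. Its alphabet is $\ell_s(|s|)$ and its level is $|s|$. A subset $M$ of this alphabet has *norm*
$$\|M\|_s:=\max\{j\le|s|\mid|M|\ge\ell_s(j)\},$$
where $\max\varnothing:=-1$.

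A *row* is a maximal set of cells which differ only in their last entry.

**Definition 4.2.** A condition $p\in\mathbb Q$ assigns to every cell $z$ a non-empty subset $p(z)$ of its alphabet. We require that $p(z)$ is the full alphabet for all $z$ outside a countable set, the *support* of $p$. Writing
$$T^p_\kappa:=\{s\in2^{<\omega}\mid\forall k<|s|\colon s(k)\in p(\kappa,k)\},$$
we also require:

- **(C1)** for each $\kappa$, $p(\kappa,k)=2$ for infinitely many $k$;
- **(C2)** for all $\xi<\kappa\in K$ and every branch $r$ of $T^p_\kappa$, $\ \limsup_n\|p(\kappa,\xi,r\restriction n)\|_{r\restriction n}=\infty$.

A cell is *active* in $p$ if it is a parameter cell or has the form $(\kappa,\xi,s)$ with $s\in T^p_\kappa$. We let $q\le p$ if $q(z)\subseteq p(z)$ for all $z$ active in $q$.

Shrinking finitely many cells of a condition to non-empty sets gives a condition.

For a finite set $F$ of cells, let $\mathrm{poss}(p,F):=\prod_{z\in F}p(z)$. For $\eta\in\mathrm{poss}(p,F)$, let $p\wedge\eta$ be the result of shrinking each $z\in F$ to $\{\eta(z)\}$. We write $q\le_Fp$ if $q(z)\subseteq p(z)$ for all cells $z$, with equality on $F$.

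Let $G$ be generic. Each parameter cell $z$ has a unique *generic value*, that is, a $v$ such that $p(z)=\{v\}$ for some $p\in G$. These values define the reals $r_\kappa$. Likewise, every cell $(\kappa,\xi,r_\kappa\restriction n)$ has a unique generic value, which we call $x_{\kappa,\xi}(n)$. For $q\in G$, let $\eta^q_G(z)$ be the generic value of $z$ in these two cases, and $\min q(z)$ otherwise.

**Lemma 4.3.** *If $q\in G$ and $F$ is finite, then $\eta:=\eta^q_G\restriction F$ belongs to $\mathrm{poss}(q,F)$, and $q\wedge\eta\in G$.*

*Proof.* Take $q'\le q$ in $G$ which decides $r_\kappa\restriction|s|$ for all $(\kappa,\xi,s)\in F$ and is a singleton at every cell of $F$ active in $q'$. At these active cells, $q'(z)=\{\eta(z)\}\subseteq q(z)$. At the other cells of $F$, $\eta(z)=\min q(z)$. Thus $\eta\in\mathrm{poss}(q,F)$ and $q'\le q\wedge\eta$. □

**Lemma 4.4** (pure decision). *If $D$ is open dense, $p\in\mathbb Q$ and $F$ is finite, then there is a $p'\le_Fp$ such that $p'\wedge\eta\in D$ for all $\eta\in\mathrm{poss}(p,F)$.*

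*Proof.* It suffices to treat one $\eta$ at a time. Take $q\le p\wedge\eta$ in $D$. Let $p'(z):=p(z)$ if $z\in F$ or $z$ is inactive in $q$, and $p'(z):=q(z)$ otherwise.

Property (C1) is clear. For (C2), let $r$ be a branch of $T^{p'}_\kappa$. If $r$ is a branch of $T^q_\kappa$, then $p'$ agrees with $q$ at almost all cells $(\kappa,\xi,r\restriction n)$. Otherwise almost all these cells are inactive in $q$, so $p'$ agrees with $p$ there, and $r$ is a branch of $T^p_\kappa$.

Hence $p'$ is a condition, $p'\le_Fp$ and $p'\wedge\eta\le q$. □

All our fusion arguments follow one scheme. Starting from $p_0$, we choose conditions $p_n$ and distinct cells $z_n$. The cells in $F_n:=\{z_i\mid i<n\}$ are called *frozen*. Round $n$ has three steps.

- **(R1)** Choose $z_n$ and $p'_n\le_{F_n}p_n$ as described below. The level of $z_n$ can be taken above any prescribed bound.
- **(R2)** Choose any $p''_n\le_{F_{n+1}}p'_n$.
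- **(R3)** If $z_n$ is a creature cell, we may shrink $p''_n(z_n)$, lowering its norm by at most $|\mathrm{poss}(p_n,F_n)|$. The resulting condition is $p_{n+1}$.

Step (R1) is governed by *tasks*, each consisting of a row and a number $m$. By bookkeeping, every row meeting the support of some $p_n$ is treated with arbitrarily large $m$.

A task for the parameter row of $\kappa$ takes one round. We choose an unfrozen $z_n=(\kappa,k)$ with $p_n(z_n)=2$, and put $p'_n:=p_n$.

For a task concerning the creature row $(\kappa,\xi)$, let $J$ be the set of those $k$ for which $(\kappa,k)$ is frozen when the task begins. The task takes one round for each assignment $t$ of permitted values to these cells. In that round, choose a branch $r$ of $T^{p_n}_\kappa$ extending $t$. By (C2), there is an $s\subseteq r$ with $J\subseteq|s|$ such that $z_n:=(\kappa,\xi,s)$ is unfrozen and
$$\|p_n(z_n)\|_s\ge m+|\mathrm{poss}(p_n,F_n)|.$$
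Obtain $p'_n$ by shrinking $(\kappa,k)$ to $\{s(k)\}$ for all $k\in|s|\smallsetminus J$.

**Lemma 4.5** (fusion). *In any such construction, $q(z):=\bigcap_np_n(z)$ defines a condition, and $q\le_{F_n}p_n$ for all $n$.*

*Proof.* Each $q(z)$ is non-empty, and $q$ has countable support. A row which meets no support is full, so it satisfies (C1) or (C2). Every other parameter row contains infinitely many frozen cells with value $2$.

Now consider a task $(\kappa,\xi,m)$ and a branch $r$ of $T^q_\kappa$. One round of this task dealt with $t=r\restriction J$. The sequence $s$ chosen in that round is an initial segment of $r$, and $\|q(\kappa,\xi,s)\|_s\ge m$. This gives (C2). □

**Corollary 4.6.** *$\mathbb Q$ is proper, $\omega^\omega$-bounding and $\aleph_2$-cc, and it forces $\mathfrak c\le\lambda$.*

*Proof.* Given open dense sets $D_n$, use Lemma 4.4 in (R2) to arrange that $p''_n\wedge\eta\in D_n$ for all $\eta\in\mathrm{poss}(p''_n,F_{n+1})$. By Lemma 4.3, the fusion forces that one of these finitely many conditions lies in $G$.

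If the $D_n$ list the open dense sets of a countable elementary submodel containing $p_0$, then every round can be performed in that model. This proves properness.

Taking $D_n$ to decide the $n$-th value of a real proves $\omega^\omega$-bounding. It also shows that every real is computed from $G$ using a ground-model real and a ground-model sequence of cells. There are $\lambda^{\aleph_0}=\lambda$ such data.

For the chain condition, let $R_p$ consist of the rows meeting the support of $p$, together with their associated parameter rows. By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $q$, which agree on $R_p\cap R_q$. Their cellwise intersection equals $p$ on $R_p$ and $q$ on $R_q$, so it is a common extension. □

## 5. Pinning Down the Cofinalities

**Theorem 5.1.** *Let $\langle\varphi_r\mid r\in2^\omega\rangle$ be submeasures with the following properties.*

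- **(S1)** *For every $k$ there is a $b$ such that the values of $\varphi_r$ on subsets of $k$ depend only on $r\restriction b$.*
- **(S2)** *For every $\varepsilon>0$ there are $\delta(\varepsilon)>0$ and $n(\varepsilon)$ such that $\ell_s$ is $(\delta(\varepsilon),\varepsilon)$-steep for $\varphi_r$ whenever $|s|\ge n(\varepsilon)$ and $s\not\subseteq r$.*

*Then for every $\mu\in K$, $\mathbb Q$ forces that $\mathfrak c(L_{r_\mu})\ge\mu$ and that $(\mathrm{Exh}(\varphi_{r_\mu}),\subseteq^*)$ has a cofinal subset of size at most $\mu$.*

By (S1), $\varphi_r$ is also defined for new reals $r$.

*Proof.* **Many slaloms are needed.** For $\mu=\aleph_1$ this is a diagonalisation, so let $\mu>\aleph_1$. Suppose that $p$ forces the slaloms $\dot S_i$ $(i<\nu)$ to localise every function, where $\nu<\mu$. Fix maximal antichains deciding the values $\dot S_i(n)$. By the $\aleph_2$-cc, there is a $\xi<\mu$ such that the row $(\mu,\xi)$ meets the support of no member of these antichains.

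Strengthen $p$ so that, for some $i$ and $n_0$, it forces $\dot x_{\mu,\xi}(n)\in\dot S_i(n)$ for all $n\ge n_0$. By (C2), there is an $s\in T^p_\mu$ of length $n\ge n_0$ with $|p(\mu,\xi,s)|\ge\ell_s(0)$. Shrink the parameter row of $\mu$ so that $p$ forces $s\subseteq\dot r_\mu$.

Take $q\le p$ below a member $a$ of the antichain for $\dot S_i(n)$, say $a\Vdash\dot S_i(n)=Z$. Then $|Z|<\ell_s(0)$. Replacing the row $(\mu,\xi)$ of $q$ by that of $p$ gives a condition which is still below $p$ and $a$. Shrink its cell $(\mu,\xi,s)$ to a point outside $Z$. The result forces $\dot x_{\mu,\xi}(n)\notin\dot S_i(n)$, a contradiction.

**Few sets suffice.** We may assume that $\delta(\varepsilon)\le\varepsilon/2$. Write $\dot\varphi:=\varphi_{\dot r_\mu}$, and let $p\Vdash\dot X\in\mathrm{Exh}(\dot\varphi)$. Let $C$ be the set of cells whose first entry is at most $\mu$. Then $|C|=\mu$.

We run a fusion, and along with it we choose $\varepsilon_n>0$ and $k_0<k_1<\cdots$ such that

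- **(a)** $\varepsilon_n\cdot|\mathrm{poss}(p_n,F_n)|\le2^{-n}$;
- **(b)** $p_n\Vdash\dot\varphi(\dot X\smallsetminus k_n)\le\delta(\varepsilon_n)$.

Start with $\varepsilon_0:=1$ and any $p_0\le p$ for which a suitable $k_0$ exists.

In round $n$, first pick an unfrozen cell $(\mu,k)$ with $p_n(\mu,k)=2$. In (R1), take the level of $z_n$ above both $k$ and $n(\varepsilon_n)$. Step (R2) consists of three successive strengthenings.

1. If $z_n=(\kappa,\xi,s)$ with $\kappa>\mu$, shrink $(\mu,k)$ to $\{1-s(k)\}$. From now on, no branch of the tree for $\mu$ extends $s$.
2. Let $\varepsilon_{n+1}:=2^{-n-1}/|\mathrm{poss}(p'_n,F_{n+1})|$. By Lemma 4.4, make every possibility on $F_{n+1}$ decide some $k'$ with $\dot\varphi(\dot X\smallsetminus k')\le\delta(\varepsilon_{n+1})$. Choose $k_{n+1}>k_n$ above these finitely many values. By Lemma 4.3, this secures (b) for $n+1$.
3. Take $b$ from (S1) for $k_{n+1}$, and shrink the unfrozen cells $(\mu,i)$ with $i<b$ to singletons. By Lemma 4.4, make every possibility $\eta$ on $F_{n+1}$ decide $\dot X\cap[k_n,k_{n+1})$, say as $E_\eta$.

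Each $p''_n\wedge\eta$ now decides $\dot r_\mu\restriction b$. Choose a ground-model branch $r^\eta$ of $T^{p''_n}_\mu$ with this initial segment, depending only on the values of $\eta$ in the parameter row of $\mu$. By (b),
$$\varphi_{r^\eta}(E_\eta)\le\delta(\varepsilon_n).$$

For $\theta\in\mathrm{poss}(p_n,F_n)$, let $\theta v$ denote the extension of $\theta$ with value $v$ at $z_n$. If $z_n\notin C$, then $r^{\theta v}$ does not depend on $v$; call it $r^\theta$. In this case we arrange that for all $\theta$,
$$\varphi_{r^\theta}\Big(\bigcup_{v\in p_{n+1}(z_n)}E_{\theta v}\Big)\le\varepsilon_n.\tag{$**$}$$

If $z_n$ is a parameter cell, this already holds, because $2\delta(\varepsilon_n)\le\varepsilon_n$. If $z_n=(\kappa,\xi,s)$, then $|s|\ge n(\varepsilon_n)$ and $s\not\subseteq r^\theta$. By (S2), any set of norm $j+1$ then has a subset of norm at least $j$ for which $(**)$ holds for a given $\theta$. Treat the $\theta$ one after another. The total loss of norm is at most $|\mathrm{poss}(p_n,F_n)|$, as permitted by (R3).

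If $z_n\in C$, we do nothing in (R3).

Let $q$ be the fusion and let $G\ni q$ be generic. In $V[G]$, define
$$B_n:=\bigcup\{E_\eta\mid\eta\in\mathrm{poss}(q,F_{n+1})\text{ agrees with }\eta^q_G\text{ on }C\cap F_{n+1}\},\qquad B:=\bigcup_nB_n.$$
By Lemma 4.3, $X\smallsetminus k_0\subseteq B$.

For every $\eta$ occurring in the definition of $B_n$, the submeasures $\varphi_{r^\eta}$ and $\varphi_{r_\mu}$ agree on subsets of $k_{n+1}$. Group these $\eta$ according to their restriction to $F_n$. If $z_n\in C$, each group has just one member. Otherwise $(**)$ applies to the group. In both cases the group contributes a set of submeasure at most $\varepsilon_n$. By (a), $\varphi_{r_\mu}(B_n)\le2^{-n}$, so $B\in\mathrm{Exh}(\varphi_{r_\mu})$.

It remains to count. Identify possibilities with finite sequences of integers, using the enumeration $\langle z_n\mid n<\omega\rangle$. Then $B$ is computed from $G$ and the following ground-model data:

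- the sequence $\langle q(z_n)\mid n<\omega\rangle$;
- the function $\eta\mapsto E_\eta$;
- the partial function $n\mapsto z_n$, restricted to those $n$ with $z_n\in C$.

In $V$ there are at most $2^{\aleph_0}\cdot\mu^{\aleph_0}=\mu$ such data. By density, the members of $\mathrm{Exh}(\varphi_{r_\mu})$ computed from them form a cofinal family. □

*Proof of Main Theorem (B)(1).* Take $L=\langle\ell_n\mid n<\omega\rangle$ from Lemma 3.2. Apply Theorem 5.1 with $K:=\{\aleph_1,\lambda\}$, $\ell_s:=\ell_{|s|}$ and $\varphi_r:=\varphi$ for all $r$. The case $\mu=\aleph_1$ gives $\mathrm{cof}^*(\mathcal I)=\aleph_1$. The case $\mu=\lambda$ and Corollary 4.6 give $\lambda\le\mathfrak c(L)\le\mathrm{cof}(\mathcal N)\le\mathfrak c\le\lambda$. □

*Proof of Main Theorem (C).* Let $K$ consist of all cardinals $\le\lambda$ of uncountable cofinality, and use the ladders and submeasures of Definition 3.3. Property (S1) is immediate, and (S2) is Lemma 3.4(2). By Theorem 5.1 and Lemma 3.4(3), applied in the extension,
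$$\mu\le\mathfrak c(L_{r_\mu})\le\mathrm{cof}^*(\mathcal I_{r_\mu})\le\mu$$
for all $\mu\in K$. In particular $\mathfrak c=\lambda$. No other values can occur, by the remark after Definition 1.2. □

## 6. The Additivities Follow Suit

Let $\mathcal A\subseteq\mathrm{Exh}(\varphi)$ contain the finite sets and be closed under finite unions and finite modifications. We use the following amoeba forcing $\mathbb A(\varphi,\mathcal A)$.

A condition is a pair $(\bar k,X)$, where $\bar k\in\omega^{<\omega}$, $X\in\mathcal A$ and $\varphi(X\smallsetminus k_i)<2^{-i}$ for all $i<|\bar k|$. A stronger condition end-extends $\bar k$ and enlarges $X$.

We can always lengthen $\bar k$, and we can always add a tail of any given member of $\mathcal A$ to $X$. Hence the union of the second coordinates in the generic filter lies in $\mathrm{Exh}(\varphi)$ and almost contains every member of $\mathcal A$.

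**Lemma 6.1.** *For each rational $\varepsilon>0$, fix $\delta(\varepsilon)\in(0,\varepsilon/2]$. Then $\mathbb A(\varphi,\mathcal A)$ is a union of countably many linked* pieces. *Each piece has an associated $\varepsilon$ such that, if $N\to(m)^\varphi_{\delta(\varepsilon),\varepsilon}$, then any $N$ conditions in the piece include $m$ with a common lower bound.*

*Proof.* Suppose that $E$ is finite and $\varphi(E\smallsetminus k_i)+\varepsilon<2^{-i}$ for all $i<|\bar k|$. The piece with index $(\bar k,E,\varepsilon)$ consists of the conditions $(\bar k,X)$ with $\varphi(X\smallsetminus E)\le\delta(\varepsilon)$. Every condition lies in some piece: choose $\varepsilon$ small enough, and let $E$ be a long initial segment of $X$.

If $(\bar k,X_j)$ $(j<m)$ lie in this piece and $\varphi(\bigcup_jX_j\smallsetminus E)\le\varepsilon$, then $(\bar k,\bigcup_jX_j)$ is a common lower bound. This gives linkedness and, by Observation 2.1(2), the last assertion. □

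**Theorem 6.2.** *Let $\lambda^{<\lambda}=\lambda$, and let $K$ be a set of regular uncountable cardinals with largest element $\lambda$. For $\kappa\in K$, let $\mathcal I^\kappa=\mathrm{Exh}(\varphi^\kappa)$ be tall and let $L^\kappa$ be a ladder sequence. Assume that $L^\mu$ is steep for $\varphi^\kappa$ whenever $\mu<\kappa$ are in $K$. Then a ccc poset forces $\mathfrak c=\lambda$ and, for all $\mu\in K$,*
$$\mathfrak v(L^\mu)\le\mu\le\mathrm{add}^*(\mathcal I^\mu).$$

*Proof.* Use a finite support iteration $\langle\mathbb P_\zeta\mid\zeta\le\lambda\rangle$. At even stages, force with $\omega^{<\omega}$. At an odd stage $\zeta$, force with $\mathbb A(\varphi^{\kappa(\zeta)},\dot{\mathcal A}_\zeta)$, where $\kappa(\zeta)\in K$ and $\dot{\mathcal A}_\zeta$ is enumerated by a fixed cardinal below $\kappa(\zeta)$.

By bookkeeping, every subfamily of $\mathcal I^\kappa$ of size $<\kappa$ in the final model is contained in some $\mathcal A_\zeta$ with $\kappa(\zeta)=\kappa$. So $\mathfrak c=\lambda$ and $\mathrm{add}^*(\mathcal I^\kappa)\ge\kappa$.

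Fix $\mu\in K$ and write $L^\mu=\langle\ell_n\mid n<\omega\rangle$. For even $\alpha<\mu$, let $\dot x_\alpha(n)$ be the $n$-th value of the Cohen real added at $\alpha$, reduced modulo $\ell_n(n)$. Suppose that $p$ forces a single slalom $\dot S$, with $|\dot S(n)|<\ell_n(0)$ for all $n$, to localise all these reals.

Cover each iterand by fewer than $\mu$ *classes*, indexed by a ground-model set, as follows. If $\zeta$ is even or $\kappa(\zeta)\le\mu$, the classes are singletons. Otherwise they are the pieces of Lemma 6.1, for a function $\delta$ witnessing that $L^\mu$ is steep for $\varphi^{\kappa(\zeta)}$. In either case, each class has the following property for almost all $n$:

> (†) For all $j<n$, any $\ell_n(j+1)$ conditions in the class (repetitions allowed) include $\ell_n(j)$ with a common lower bound.

By the usual induction, there is a dense set of conditions $q$ such that, for each $\zeta\in\mathrm{supp}(q)$, $q\restriction\zeta$ decides the index of a class containing $q(\zeta)$. For each even $\alpha<\mu$, choose such a condition $p_\alpha\le p$, with $\alpha$ in its support, and a number $n_\alpha$ such that
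$$p_\alpha\Vdash\forall n\ge n_\alpha\colon\dot x_\alpha(n)\in\dot S(n).$$

Pass to $\mu$ many $\alpha$ for which the following hold:

- the supports form a $\Delta$-system with root $R=\{\zeta_0<\dots<\zeta_{t-1}\}$, and $\alpha\notin R$;
- the classes at each coordinate in $R$ do not depend on $\alpha$;
- $n_\alpha$ and the length of $p_\alpha(\alpha)$ do not depend on $\alpha$.

Choose $n$ above these two numbers and above $t$, such that (†) holds for the $t$ classes on the root. Let $Y_0$ consist of $\ell_n(n)$ of the remaining indices. Extend the Cohen parts $p_\alpha(\alpha)$, for $\alpha\in Y_0$, so that they give pairwise different values to $\dot x_\alpha(n)$.

Put $\zeta_t:=\lambda$. We construct sets $Y_0\supseteq\dots\supseteq Y_t$ with $|Y_i|=\ell_n(n-i)$, and conditions $q_i\in\mathbb P_{\zeta_i}$ below $p_\alpha\restriction\zeta_i$ for all $\alpha\in Y_i$.

Let $q_0$ be the union of the conditions $p_\alpha\restriction\zeta_0$, which have disjoint supports. Given $q_i$, use (†) and extend $q_i$ to decide a set $Y_{i+1}\subseteq Y_i$ of the required size for which the $p_\alpha(\zeta_i)$ have a common lower bound. Append a name for this bound. Then append the parts of the $p_\alpha$, for $\alpha\in Y_{i+1}$, which lie strictly between $\zeta_i$ and $\zeta_{i+1}$. These again have disjoint supports. The result is $q_{i+1}$.

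Now $q_t\le p$ forces $|\dot S(n)|\ge|Y_t|\ge\ell_n(0)$, a contradiction. Hence $\mathfrak v(L^\mu)\le\mu$. □

*Proof of Main Theorem (B)(2).* Apply Theorem 6.2 with $K:=\{\aleph_1,\lambda\}$. For both indices, use $\varphi$ and the sequence $L$ from Lemma 3.2. In the extension, $\mathrm{add}(\mathcal N)\le\mathfrak v(L)\le\aleph_1$ and $\mathrm{add}^*(\mathcal I)=\lambda$. □

*Proof of Main Theorem (D).* First add $\lambda$ Cohen reals, which preserves $\lambda^{<\lambda}=\lambda$. Let $K$ be the set of regular uncountable cardinals $\le\lambda$, and choose distinct reals $r_\kappa\in2^\omega$ for $\kappa\in K$. By Lemma 3.4(2), $L_{r_\mu}$ is steep for $\varphi_{r_\kappa}$ whenever $\mu\ne\kappa$. Theorem 6.2 and Lemma 3.4(3) now give
$$\mu\le\mathrm{add}^*(\mathcal I_{r_\mu})\le\mathfrak v(L_{r_\mu})\le\mu$$
for all $\mu\in K$. No other values can occur, by the remark after Definition 1.2. □

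## 7. Open Questions

Our creatures are measured by their size. The covering norm of [KM22] increases uniformity numbers, but we do not know whether it can be made big for an arbitrary flexible submeasure.

**Question C.** *Is $\mathrm{cof}^*(\mathcal I)<\mathrm{non}(\mathcal N)$ consistent for every tall flexible $\mathcal I$?*

Example 3.5 shows that Question A has a negative answer for $F_\sigma$ ideals. The ideals used in (C) and (D), however, are not $F_\sigma$.

**Question D.** *Can tall $F_\sigma$ P-ideals have infinitely many different additivities or cofinalities?*

Finally, the Main Theorem compares an arbitrary ideal with $\mathcal N$, but not two arbitrary ideals with each other.

**Question E.** *Is there a finite combinatorial criterion on $\varphi$ and $\psi$ for $\mathrm{cof}^*(\mathrm{Exh}(\varphi))\le\mathrm{cof}^*(\mathrm{Exh}(\psi))$ to hold in all forcing extensions?*
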